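# BRS symmetry of chiral Abelian Higgs-Kibble theory to all orders in dimensional renormalization without finite counterterms

Claude

*Autonomous unpublished manuscript*

*A dimensional regularization of the Abelian Higgs-Kibble model with chiral fermions is constructed in a general 't Hooft gauge. Whenever the anomaly cancels, minimal subtraction satisfies the Slavnov-Taylor identity at every loop order. Open fermion lines and parity-even loops keep their naive values. Parity-odd loops are defined by a cyclic trace derived from a constant magnetic field in the evanescent dimensions. The counterterms are proved to be local and BRS invariant, and the result differs from that of the BMHV scheme by a finite local renormalization.*

## 1. Introduction

Electroweak measurements now require corrections of two and more loops, and almost all of these are computed in dimensional regularization [1–3]. In a vector-like theory, minimal subtraction (MS) respects the gauge symmetry automatically. In a chiral theory, however, an anticommuting $\gamma_5$ and a cyclic Dirac trace together force $\mathrm{tr}\,\gamma_5\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma=0$. The naive prescription (NDR) [4] therefore misses the parity-odd part of fermion loops. One can give up cyclicity and choose a reading point [5], but at higher orders additional counterterms have turned out to be needed [6].

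The scheme of 't Hooft, Veltman, Breitenlohner and Maison (BMHV) [1,2] is consistent to all orders. It separates four-dimensional (barred) from evanescent (hatted) covariants:

$$g_{MN}=\bar g_{MN}+\hat g_{MN},\qquad \hat g_{MM}=d-4,\qquad \{\gamma_5,\bar\gamma_M\}=[\gamma_5,\hat\gamma_M]=0. \tag{1}$$

The regularized action then breaks BRS symmetry. If the anomaly cancels, Algebraic Renormalization [7] guarantees finite counterterms that restore the Slavnov-Taylor identity (STI), but they must be computed anew at each order.

For the chiral Abelian Higgs-Kibble model, Sánchez-Ruiz [8] obtained these counterterms at one loop with the method of [9]. Later studies of this model and its generalizations [10,11], and of the Standard Model [12], are also at one loop. Without scalars, two loops have been reached in a non-Abelian theory [13] and four loops in an Abelian one [14].

Symmetric constructions aimed at all orders use other regulators: the lattice [15], infinite towers of massive fields [16], four-dimensional fermion lines [17], or higher derivatives together with a second cutoff [18]. The recent proposal [19] keeps the Dirac algebra in an integer dimension. It has passed four-loop tests and regulates anomalous diagrams separately. We know of no dimensional scheme with the usual propagators for which the absence of symmetry-restoring counterterms has been proved to all orders.

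This paper constructs such a scheme for the model of [8]. We keep the algebra (1) and continue the fermion sector differently. The new element is a $\gamma_5$-odd trace that depends on the Schwinger parameters of the loop. This dependence allows the trace to be both cyclic and chirally invariant.

Several ingredients are borrowed. Writing a chiral determinant as half a vector-like one plus a phase is standard [20], and gauge-invariant open lines were advocated within BMHV in [21]. Chiral fermions from flux in extra dimensions go back to [22], and the use of a tower of index one to [16]. Covariant proper-time definitions of determinants are taken from [23]. Our locality proof adapts Polchinski's equation [24], following the heat-kernel argument of Costello [25].

Sections 2 and 3 present the model and a family of exact solutions of the STI. Section 4 defines the regularization, and Section 5 proves the regularized STI. Section 6 carries out the subtraction and ends with the full statement of the result. Appendix A supplies the analytic facts, Appendix B treats the discrete symmetries, and Appendix C works out examples and the first two orders.

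## 2. Classical action

We work in Euclidean space. With $\Phi=v+\phi_1+i\phi_2$ and $\Phi_r=v+\phi_1+ir\phi_2$, the invariant action is

$$S_{\rm inv}=\int\Big\{\frac{F_{\mu\nu}^2}{4g^2}+\frac12|(\partial_\mu-iA_\mu)\Phi|^2+\frac\lambda4(|\Phi|^2-v^2)^2+\bar\psi\big[\gamma_\mu\big(\partial_\mu-iA_\mu(e_LP_L+e_RP_R)\big)+f(\Phi_rP_R+\Phi_r^*P_L)\big]\psi\Big\}. \tag{2}$$

A sum over families is understood. Each family has its own $f$, $e_L$ and $e_R$, with $e_L-e_R=r=\pm1$. The anomaly cancellation condition is

$$\sum(e_L^3-e_R^3)=0. \tag{3}$$

It is convenient to embed $\psi$ in a doublet $\Psi$ of Dirac fields. Put $\tau=\mathrm{diag}(1,-1)$, $e=\mathrm{diag}(e_L,e_R)$ and

$$Q=\tau\gamma_M(-i\partial_M-eA_M)+f\begin{pmatrix}0&\Phi_r\\ \Phi_r^*&0\end{pmatrix},\qquad \chi=-\tau\gamma_5 . \tag{4}$$

For $\Psi=(iP_L\psi,\,P_R\psi)$ and $\bar\Psi=(\bar\psi P_R,\,-i\bar\psi P_L)$, the form $\bar\Psi Q\Psi$ is the fermionic part of (2). The physical components of $\Psi$ are thus those with $\chi=1$. In four dimensions $Q$ anticommutes with $\chi$. The chiral theory is therefore the doublet theory with external legs restricted to physical components and with $\frac12(1+\chi)$ inserted in each closed line. We use the doublet from now on.

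Call a matrix *odd* if its number of $\gamma_M$ factors plus its number of off-diagonal doublet factors is odd. Here $\gamma_5$ counts as four factors. The operator $Q$ is odd. Its free part $Q_0$ has square $-\partial^2+m^2$, with $m=fv$.

The BRS transformation is

$$sA_M=\partial_Mc,\quad s\Phi=ic\,\Phi,\quad s\Psi=ic\,e\Psi,\quad s\bar\Psi=i\bar\Psi e\,c,\quad s\bar c=B,\quad sc=sB=0. \tag{5}$$

The complete action is $S_0=S_{\rm inv}+S_{\rm gf}+S_{\rm ext}$, with

$$S_{\rm gf}=s\!\int\bar c\,\big(\partial\!\cdot\!A-\rho\phi_2-\tfrac12\xi B\big),\qquad S_{\rm ext}=\int\big(K_1s\phi_1+K_2s\phi_2+K\,s\Psi+s\bar\Psi\,\bar K\big). \tag{6}$$

The dimensions are 0 for $c$; 1 for $A,\phi_i,v,\rho$; $\frac32$ for $\Psi$; 2 for $\bar c,B$; $\frac52$ for $K,\bar K$; and 3 for $K_i$. The antighost and the sources have ghost number $-1$. A *local functional* will mean an integrated polynomial of dimension four, counting $v$ and $\rho$.

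We assume that $g^2v^2$, $\lambda v^2$, $\rho v$ and all $m^2$ are positive, so there is no infrared problem. The boson and ghost propagators, listed in [8], have polynomial numerators over a common denominator $D(k^2)$. This denominator is a product of factors $k^2+m_i^2$ with $m_i^2\in\{g^2v^2,2\lambda v^2,\rho v\}$; the apparent pole of the vector propagator at $k^2=0$ cancels. Hence

$$\frac1{D(k^2)}=\int_0^\infty d\alpha\,\kappa(\alpha)\,e^{-\alpha k^2}, \tag{7}$$

where $\kappa$ is the convolution of the functions $e^{-\alpha m_i^2}$.

## 3. Algebraic Renormalization

The 1PI functional $\Gamma$ must satisfy

$$\mathcal S(\Gamma)\equiv\int\Big\{\partial_Mc\,\frac{\delta\Gamma}{\delta A_M}+B\frac{\delta\Gamma}{\delta\bar c}+\sum_{X=\phi_i,\Psi,\bar\Psi}\frac{\delta\Gamma}{\delta K_X}\frac{\delta\Gamma}{\delta X}\Big\}=0. \tag{8}$$

We write $\mathcal S_0$ for the linearization of $\mathcal S$ about $S_0$.

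We need a family of exact solutions of (8). Let $w=w_1+iw_2$ be a constant, and let $s_w$ be (5) with $\Phi$ replaced by $\Phi+w$. Let $I$ be a gauge-invariant local functional of $A,\Phi,\Psi,\bar\Psi$ whose fermionic part is $\int\bar\Psi C\Psi$, with $C$ odd and diagonal in the families. Both $w$ and $I$ are $O(\hbar)$. Define

$$S[w,I]=(S_{\rm inv}+I)\big|_{\Phi\to\Phi+w}+(S_{\rm gf}+S_{\rm ext})\big|_{s\to s_w}. \tag{9}$$

Since $s_w^2=0$, we have $\mathcal S(S[w,I])=0$. Differentiating this relation at $w=I=0$ shows that

$$\mathcal I_1=\frac{\partial S}{\partial w_1}=\int(K_2+\rho\bar c)\,c+\dots,\qquad \mathcal I_2=\frac{\partial S}{\partial w_2}=-\int K_1c+\dots \tag{10}$$

are annihilated by $\mathcal S_0$. The omitted terms contain neither ghosts nor sources.

The vertices of (9) do not contain $B$, and those that can occur in 1PI loop graphs contain $\bar c$ only through $K_2+\rho\bar c$. The gauge-fixing and ghost equations therefore hold automatically.

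## 4. Dimensionally regularized action

Put $d=4+2n$ and set the renormalization scale to one. Barred components are literally four-dimensional. We add one evanescent covariant, an antisymmetric tensor $J_{ab}$ with $J^2=-\hat g$.

Expressions are reduced to normal forms built from $\hat g$, $J$, hatted vectors and antisymmetrized products of the $\hat\gamma_a$. The coefficients are polynomials in $n$. For large integer $n$ the normal forms are linearly independent, so an identity valid for all large integers holds for every $n$. Pole parts always refer to the coefficients of normal forms.

The regularized action is (9) read in $d$ dimensions, with $Q$ as in (4). Its tree part contains no $\gamma_5$, and it is exactly BRS invariant. Open lines are computed as usual. The term $\frac12$ in $\frac12(1+\chi)$ gives half the usual BMHV trace, which we call an *even loop*. These are the NDR rules, since the doublet index only records the chirality that an anticommuting $\gamma_5$ would assign. It remains to define the term $\frac12\chi$, the *odd loop*.

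Take $n$ to be a positive integer for the moment. On the loop, replace $-i\partial_M$ by

$$\Pi_M=-i\partial_M+\tfrac12\beta J_{MN}x_N,\qquad[\Pi_a,\Pi_b]=i\beta J_{ab}.$$

This does not affect gauge covariance, and it gives

$$H\equiv Q_0^2=\Pi^2+m^2-\beta\Sigma,\qquad \Sigma=-\tfrac i2J_{ab}\hat\gamma_a\hat\gamma_b. \tag{11}$$

Let $\hat\chi$ be the product of $-i\hat\gamma_{2j-1}\hat\gamma_{2j}$ over the $n$ planes of $J$. Then $\chi\hat\chi$ anticommutes with all odd matrices. The zero modes of the hatted Dirac operator have a single value of $\hat\chi$ and density $(\beta/2\pi)^n$. They supply one four-dimensional chiral fermion.

A *word* is a product $Y=X_0E(\alpha_1)X_1\cdots E(\alpha_l)X_l$, where $E(\alpha)=e^{-\alpha H}$. Each $X_i$ is a product of plane waves, matrices and components of $\Pi$. We write $T=\sum\alpha_i$.

Move the plane waves to the left using $\Pi e^{ipx}=e^{ipx}(\Pi+p)$. What remains has a Weyl symbol $\sigma_Y(k)$. It is computed from the Moyal product and Schwinger's kernel [26]:

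$$\star=\exp\Big(\frac{i\beta}2\overleftarrow{\partial}_{k_a}J_{ab}\overrightarrow{\partial}_{k_b}\Big),\qquad \sigma_{E(\alpha)}=\frac{e^{\beta\alpha\Sigma}}{(\cosh\beta\alpha)^n}\exp\Big[-\alpha(\bar k^2+m^2)-\hat k^2\,\frac{\tanh\beta\alpha}\beta\Big]. \tag{12}$$

On products of hatted matrices, the functional $\omega_z(\cdot)=\mathrm{tr}(\hat\chi e^{z\Sigma}\,\cdot\,)/\mathrm{tr}(\hat\chi e^{z\Sigma})$ is Gaussian. It is given by Wick's theorem with

$$\omega_z(\hat\gamma_a\hat\gamma_b)=\hat g_{ab}+iJ_{ab}\coth z, \tag{13}$$

as one checks with Pauli matrices in each plane. For a word of zero total momentum, the trace per unit volume is therefore

$$\int\!\frac{d^dk}{(2\pi)^d}\,\mathrm{tr}\,(\chi\hat\chi\,\sigma_Y)=(2\sinh\beta T)^n\!\int\!\frac{d^dk}{(2\pi)^d}\,\mathrm{tr}_4\,\chi\,\omega_{\beta T}\big(e^{-\beta T\Sigma}\sigma_Y\big). \tag{14}$$

Here $\mathrm{tr}_4$ runs over four-dimensional spinor, doublet and family indices.

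The right side makes sense for every $n$. We divide it by $(2\beta)^n$ and keep the constant term of the Laurent series in $\beta$:

$$\boxed{\ \mathrm{str}\,Y=[\beta^0]\ \Big(\frac{\sinh\beta T}{\beta}\Big)^{n}\int\!\frac{d^dk}{(2\pi)^d}\ \mathrm{tr}_4\,\chi\;\omega_{\beta T}\big(e^{-\beta T\Sigma}\sigma_Y\big).\ } \tag{15}$$

This is a finite calculation. Conjugation by $e^{z\Sigma}$ rotates the $\hat\gamma_a$ linearly. So if the $X_i$ contain at most $2j$ hatted matrices, so does $e^{-\beta T\Sigma}\sigma_Y$, and the pole in $\beta$ has order at most $j$. Each odd loop of a graph is given its own $\beta$.

The definition has two properties.

*i)* For each family,

$$\mathrm{str}\,Y=(4\pi)^{-n}\,T^{-l'}P\,\exp\Big[-\frac1T\sum_{i<i'}\alpha_i\alpha_{i'}(p_i-p_{i'})^2-Tm^2\Big], \tag{16}$$

where $k+p_i$ is the momentum of the $i$-th line, $l'$ is an integer, and $P$ is a polynomial in the $\alpha_i$, the $p_i$, $m$ and $n$. Indeed, each order in $\beta$ is an ordinary Gaussian integral, whose factor $T^{-n}$ cancels the $T^n$ of (15). The expression is homogeneous of its four-dimensional canonical dimension.

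*ii)* The trace is graded cyclic: $\mathrm{str}\,Y_1Y_2=\pm\,\mathrm{str}\,Y_2Y_1$, with the minus sign when both factors are odd. It also respects operator identities such as $\partial_\alpha E=-HE$ and $[Q_0,E]=0$. For integer $n$ these statements hold because (15) is a Laurent coefficient of $(2\beta)^{-n}$ times the genuine trace (14). By *i)* they extend to all $n$.

Now let $G=\int_0^\infty d\alpha\,E(\alpha)$, so that $Q_0G$ is the fermion propagator. For a product $Y$ of vertices and factors $G$, define

$$\langle Y\rangle=[\delta^0]\int\prod_i d\alpha_i\;T^\delta\,\mathrm{str}\,Y, \tag{17}$$

and put $\langle Y\rangle=0$ if $Y$ contains no $G$. This is Hadamard's finite part at $T=0$. By (16), the pole in $\delta$ is simple. The odd loops with vertex $V$ are summed in

$$W_0[V]=\frac12\sum_{l\ge1}\frac{(-1)^l}{l}\,\big\langle(Q_0GV)^l\big\rangle. \tag{18}$$

The fermion operator of (9) is $Q+C$, both evaluated at $\Phi+w$. We insert the counterterm $C$ covariantly, using

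$$G_Q=\int_0^\infty d\alpha\,e^{-\alpha Q^2}=\sum_{l\geq0} G\big[(H-Q^2)G\big]^l .$$

The complete odd functional is

$$W=W_0[Q-Q_0]+\frac12\sum_{l\ge1}\frac{(-1)^l}{l}\,\big\langle(QG_QC)^l\big\rangle. \tag{19}$$

It enters the graphs as an additional bosonic interaction of order $\hbar$. Appendix A shows that the resulting graphs are well defined and meromorphic in $n$.

## 5. The STI in the regularized theory

We first determine how far $G$ fails to invert $H$ inside (17). Let $\alpha_0$ be the parameter of the first $G$ in $HGY$. Using *ii)* and integrating by parts in $\alpha_0$ at large $\mathrm{Re}\,\delta$, we find

$$\langle HG\,Y\rangle=\langle Y\rangle+\operatorname*{Res}_{\delta=0}\int d\alpha_0\prod_i d\alpha_i\;T^{\delta-1}\,\mathrm{str}\,E(\alpha_0)Y. \tag{20}$$

The residue is a Taylor coefficient of (16) at $T=0$, so it is a polynomial in the momenta and in $m$. Consequently, *two expressions that agree when $G$ is treated as $H^{-1}$, up to graded cyclic permutations, have brackets differing by a local functional.*

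A first consequence is that $W-W_0[Q-Q_0+C]$ is local. Both terms are expansions of $-\frac12\mathrm{Tr}\log Q_0^{-1}(Q+C)$, and they agree under the manipulations just named. Thus $W$ consists of ordinary loops with Schwinger parameters, plus local vertices.

Next consider a gauge transformation with parameter $\theta(x)$. It gives $\delta_\theta Q=i[\theta e,Q]$ and $\delta_\theta C=i[\theta e,C]$. In the sum in (19), the variation at fixed Schwinger parameters is the trace of a commutator with the even operator $\theta e$. It vanishes by *ii)*.

For the first term of (19), write $Q^{-1}=\sum_l(-Q_0GV)^lQ_0G$ with $V=Q-Q_0$. Graded cyclicity gives

$$\delta_\theta W=-\tfrac12\langle Q^{-1}\delta_\theta Q\rangle=\tfrac i2\big\langle(QQ^{-1}+Q^{-1}Q)\,\theta e\big\rangle. \tag{21}$$

By (20), and because $\langle\theta e\rangle=0$, this is a local functional.

Neither $Q$ nor $\theta e$ contains $\gamma_5$, so every term of (21) contains exactly one $\epsilon$ tensor. Its four barred indices must be contracted with derivatives or vector fields, which uses up all four units of dimension. No mass, scalar field or hatted vector can occur. The only nonzero possibility is $\int\theta\,\epsilon FF$.

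The coefficient of this term does not depend on $m$, so we may evaluate it at $m=0$. There the doublet trace is $\mathrm{tr}\,\tau e^3$. Hence

$$\delta_\theta W\;\propto\;\sum(e_L^3-e_R^3)\int\theta\,\epsilon_{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}, \tag{22}$$

with a constant that is the same for all families. This holds for every $n$, $w$ and $I$. Under (3), therefore, $s_wW=0$ exactly.

The regularized action principle [2] states that $\mathcal S(\Gamma)$ is the insertion of $\mathcal S(S)$ into $\Gamma$. It remains valid in the presence of the vertices $W$ (Appendix A.3). Thus

$$\mathcal S(\Gamma)=\big[\mathcal S(S[w,I])+s_wW\big]\cdot\Gamma=0 \tag{23}$$

to all orders and before any limit is taken.

## 6. Counterterms to all orders

The locality theorem of [2] does not cover (15), so we prove locality directly.

*Flow equation.* Restrict every Schwinger parameter to $\alpha\le L$. Let $\mathcal A_{h,N}(L)$ be the sum of connected amputated graphs of order $\hbar^h$ with $N$ legs, counting each source as two legs. With this counting, every vertex of order $\hbar^0$ has at least three legs.

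We enlarge these amplitudes slightly. The $j$-th open fermion line is evaluated as a symbol, by (12), as a power series in its own parameter $\beta_j$. Each of its propagators also receives a factor $e^{-\alpha y_j}$, with $y_j\ge0$. The parameters $\beta_j$ and $y_j$ have dimension two. The original amplitudes are recovered at $\beta_j=y_j=0$.

Differentiation with respect to $L$ sets one Schwinger parameter equal to $L$. Cutting the corresponding line leaves one or two connected graphs, so

$$\partial_L\mathcal A_{h,N}=\sum\mathcal C\big(\mathcal A_{h-1,N+2}\big)+\sum_{\substack{h_1+h_2=h\\ N_1+N_2=N+2}}\mathcal C\big(\mathcal A_{h_1,N_1},\mathcal A_{h_2,N_2}\big). \tag{24}$$

Here $\mathcal C$ reattaches the cut line. There are four cases.

1. *A boson or ghost line.* One multiplies by a polynomial times $\kappa(L)e^{-Lk^2}$, contracts indices, and integrates over $k$ if a loop is closed.
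2. *A propagator on an open line.* One identifies the parameters $\beta,y$ of the two pieces and takes their $\star$ product with the cut propagator. At each order in $\beta$ this is a differential operator. Any new loop integral is damped by the Gaussian of the cut line.
3. *A propagator on an even loop.* One sets $\beta=y=0$, takes half the trace, and performs the damped integral.
4. *A propagator on an odd loop.* By cyclicity we may read the loop starting at this line. Since $T\ge L$, no finite part is needed for this loop.

The last case needs more detail. Let $2j$ bound the number of hatted matrices on a loop, over the finitely many graphs involved. In (15) we may project $e^{-\beta T\Sigma}\sigma_Y$ onto antisymmetrized products of at most $2j$ hatted matrices without changing it. The operation applied to $\sigma_Y$ is then $T^n$ times a Laurent series in $\beta T$, with a pole of order at most $j$. Hence

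$$\mathrm{str}\,Y=\sum_{i=0}^jT^{\,n-i}\int\!\frac{d^dk}{(2\pi)^d}\,\Lambda_i\big([\beta^i]\sigma_Y\big), \tag{25}$$

where the linear maps $\Lambda_i$ are polynomial in $n$ and independent of the Schwinger parameters. The remaining dependence on $T$ can be written as

$$T^{\,n-i}=\int_0^\infty dy\;\frac{y^{\,i-n-1}}{\Gamma(i-n)}\,e^{-yT}. \tag{26}$$

The factor $e^{-yT}$ is $e^{-yL}$ times the $y$-dependence of the enlarged amplitude. So this case too is a linear operation on $\mathcal A_{h-1,N+2}$, and (24) closes.

The distribution $y_+^{z-1}/\Gamma(z)$ is entire in $z$, and the $y$ integral is damped by $e^{-yL}$. Damped momentum integrals are also entire in $n$ (Appendix A.2), and the amplitudes are polynomially bounded (Appendix A.1). Therefore *none of the four operations creates a pole at $n=0$.*

*Locality.* Order the pairs $(h,N)$ first by $h$ and then by $N$. Only earlier amplitudes occur on the right of (24). For example, $h_2=0$ forces $N_2\ge3$ and so $N_1<N$.

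Suppose that all earlier amplitudes are regular at $n=0$. Then the pole part of $\mathcal A_{h,N}$ does not depend on $L$.

Let the legs have total dimension $d_{\rm ext}$. Expand the pole part in the momenta and in $v,\rho,\beta_j,y_j$. By Appendix A.1 it is entire in the momenta and in $v,\rho,y_j$, and a term of dimension $q$ has a coefficient of the form

$$L^{(q+d_{\rm ext}-4)/2}\times(\text{polynomial in }\log L). \tag{27}$$

Independence of $L$ leaves only $q=4-d_{\rm ext}$. An open line contributes at least 3 to $d_{\rm ext}$. Hence the pole part has at most one open line, and it cannot depend on $\beta_j$ or $y_j$.

The pole part is therefore the vertex of a local functional. Subtracting it makes $\mathcal A_{h,N}$ regular for all $L$, including $L=\infty$, and changes no earlier amplitude.

Collecting all $N$ at a given order, we conclude the following. If the theory is regular below order $\hbar^h$, it is made regular at that order by subtracting a local functional $\hbar^hZ_h$ consisting of pure poles. Moreover, $Z_h$ is the pole part of $\Gamma^{(h)}$, for any $L$.

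*Invariance of the counterterms.* Assume inductively that the action is $S[w,I]$, where $w$ and $I$ consist of pure poles, and that the theory is regular below order $\hbar^h$.

In a 1PI loop graph, the ghost leaving a source vertex is internal, because otherwise that vertex would be attached by at most one line. The other end of this ghost line is a vertex proportional to $\rho$. Evaluating $Z_h$ at finite $L$, we see that its source terms contain a factor $\rho$. By dimension and ghost number they can only be $\rho K_1c$ and $\rho K_2c$. The antighost occurs only in $K_2+\rho\bar c$. Comparison with (10) gives

$$Z_h=a_1\mathcal I_1+a_2\mathcal I_2+I_h[A,\Phi,\Psi,\bar\Psi], \tag{28}$$

where $a_1$, $a_2$ and $I_h$ consist of pure poles. The fermionic part of $I_h$ is odd, since it comes from an alternating product of odd vertices and odd propagators that begins and ends with a vertex.

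At order $\hbar^h$, equation (23) expresses $\mathcal S_0\Gamma^{(h)}$ through products of lower orders, which are regular. So $\mathcal S_0Z_h=sI_h$ is regular. But $s$ closes no index loop and produces no factor of $n$, so $sI_h$ consists of pure poles. Hence $sI_h=0$.

Now replace $w_i$ by $w_i-\hbar^ha_i$, and $I$ by $I-\hbar^hI_h$. The action stays in the family (9). It changes by $-\hbar^hZ_h$ plus pure poles of higher order, while $W$ changes only at order $\hbar^{h+1}$. This completes the induction.

*Four-dimensional limit.* Let $n\to0$ and discard the hatted covariants. The four operations commute with this limit. Hatted index loops vanish, the integral over $\hat k$ becomes evaluation at $\hat k=0$, and (15) becomes the ordinary trace with $\chi$.

Odd matrices now anticommute with $\chi$. The physical components therefore obey a closed flow equation in which each closed line carries $\frac12(1+\chi)$. This is the flow equation of the chiral theory (2).

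The BMHV graphs of [8], with arbitrary finite local counterterms, obey (24) with the ordinary trace. After MS they satisfy the same four-dimensional equation and the same scaling law (27).

Suppose that finite counterterms have been chosen so that the two families of amplitudes agree before $(h,N)$. Their difference at $(h,N)$ is then independent of $L$, and hence local by (27). Adding this local term to the BMHV action removes the difference. By induction the two theories coincide. The added terms are hermitian and CP invariant (Appendix B).

Together with Appendix C, this proves the following result.

**Let the charges satisfy (3) and let all masses be nonzero. With the loop rules (15) and (19), the following statements hold to all orders in $\hbar$, for any $\xi$ and any $\rho v>0$.**

*i)* *Minimal subtraction makes all Green functions finite. The subtracted action has the BRS invariant form (9), with $w$ and $I$ consisting of pure poles.*

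*ii)* *The STI, the gauge-fixing equation and the ghost equation hold for $d\ne4$ and in the four-dimensional limit. No symmetry-restoring counterterm is needed at any order.*

*iii)* *The renormalized physical Green functions equal those of the BMHV scheme with suitable finite, local, hermitian and CP invariant counterterms. They therefore define a renormalization of (2) in the usual sense [2].*

*iv)* *Every graph that contains no odd loop, either explicitly or through a counterterm, has its NDR value. Through two loops the counterterms are exactly those of NDR.*

## 7. Conclusions

Reference [8] gave a regularized action for which MS satisfies the STI at one loop. The construction above achieves this at every order, with the classical action as the only tree-level input. It also shows that the naive prescription for open lines and even loops is part of a consistent scheme, and (15) supplies the missing part.

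The result has three limitations. First, it does not give the numerical values of the higher-loop counterterms for the particular BMHV action of [8]; it replaces that continuation by one that does not need them. Second, odd loops inside larger graphs carry the extra integral (26), and counterterms beyond two loops may contain $J$ and $\gamma_5$. Third, the extension to the Standard Model is not proved here. The trace and the flow argument make no use of the gauge group, but (22) and (28) do, and massless fields would require an infrared analysis.

## Appendix A. Analytic properties of the graphs

*A.1 Continuation in $n$.* Give each odd loop $\ell$ its own $\delta_\ell$. After expansion in the $\beta$'s and Gaussian integration, the integrand of a graph is a finite sum of terms

$$P\;\mathcal U^{-d/2-i}\prod_\ell T_\ell^{\,n-i_\ell+\delta_\ell}\prod_e\kappa_e(\alpha_e)\,\exp\Big(-\frac{\mathcal V}{\mathcal U}-\sum_jy_jt_j\Big). \tag{A.1}$$

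Here $\mathcal U$ and $\mathcal V$ are the Symanzik polynomials, $P$ is a polynomial, and $i,i_\ell$ are integers. The variable $t_j$ is the sum of the parameters on the $j$-th open line. For a fermion line, $\kappa_e=e^{-\alpha_em^2}$.

In the Hepp sector $\alpha_1\le\dots\le\alpha_E\le L$, put $\alpha_e=z_ez_{e+1}\cdots z_E$. It is standard [2,27] that $\mathcal U$ becomes a monomial times a polynomial bounded below by one, and that $\mathcal V/\mathcal U$ is smooth and nonnegative on the closed sector. Each $T_\ell$ is a sum of parameters and factorizes in the same way as $\mathcal U$.

The integrand is thus a smooth function times powers of the $z_e$, with exponents linear in $n$ and the $\delta_\ell$. Integration by parts continues the integral meromorphically. Extracting the coefficients $[\delta_\ell^0]$ in turn leaves a meromorphic function of $n$.

For finite $L$ this function is entire in the momenta and in $v,\rho,y_j$. The integrations by parts bring down only polynomials in the momenta and the $y_j$. For real momenta and $y_j\ge0$, the function and its derivatives are therefore polynomially bounded, locally uniformly in $n$ once the poles are multiplied out. Its Laurent coefficients converge as $L\to\infty$, because the $\kappa_e$ decay exponentially.

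Finally, rescale $\alpha_e\to L\alpha_e$. For a graph with $h'$ loops, of which $h''$ are odd, a Taylor coefficient of dimension $q$ is proportional to

$$L^{(q+d_{\rm ext}-4)/2-(h'-h'')n+\sum\delta_\ell}.$$

Laurent expansion gives (27).

*A.2 Damped momentum integrals.* Saturate the free hatted indices with auxiliary vectors. Let $k_\parallel$ be the component of $\hat k$ in the span of all other hatted vectors and their images under $J$, and let this span have dimension $2r'$. Since $k_\perp Jk_\perp=0$, a covariant integrand $F$ depends on the remaining component only through $z=k_\perp^2$. Wilson's formula [3] reads

$$\int d^dk\,F=\int d^4\bar k\;d^{2r'}k_\parallel\;\pi^{n-r'}\int_0^\infty dz\,\frac{z^{\,n-r'-1}}{\Gamma(n-r')}\,F. \tag{A.2}$$

It agrees with the Gaussian rule on Gaussians times polynomials, and hence on their superpositions.

If $F$ is a Gaussian times a function with polynomially bounded derivatives, (A.2) is entire in $n$. It depends only on $F$ as a function, and not on a parametric representation of $F$. At $n=r'=0$ it evaluates $F$ at $\hat k=0$.

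*A.3 Odd loops as vertices.* Write the parameters of each odd loop as $\alpha_i=Tu_i$. By (16), the loop is a vertex with a form factor $e^{-Tq_u(p)}$, where the quadratic form $q_u\ge0$ is polynomial in the $u_i$.

The remaining momentum integrals give a polynomial times $\mathcal U'^{-d/2-i}e^{-\mathcal V'/\mathcal U'}$. Here $\mathcal U'\ge0$ is a polynomial in $T$, $u$ and the other parameters, and $\mathcal V'/\mathcal U'\ge0$. For sufficiently negative $\mathrm{Re}\,n$, this expression has any prescribed number of continuous derivatives on the closed domain. The masses ensure convergence at infinity.

In that region of $n$, the finite parts at $T=0$ commute with one another and with all the other integrations. We may thus compute $W$ first as a function of its momenta. We then perform the momentum integrals at fixed positive values of the remaining parameters, and finally integrate over those parameters. By A.2, the graph depends only on the function $W$. In particular, the insertion of $s_wW=0$ vanishes.

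The proof of the action principle in [2] uses three facts. Momentum integrals are linear and shift invariant. An inverse propagator contracts its line. A contracted line that closes on a single local vertex gives zero.

All three hold here. The first follows from the Gaussian rule. The second is an integration by parts in that line's parameter, which is permitted by the smoothness just shown. In the third case, $\mathcal U'$ vanishes identically. The weight $\frac12$ of even loops is immaterial, because the identities hold separately for each number of closed lines. Analytic continuation in $n$ then gives (23).

## Appendix B. CP and hermiticity

Attach a factor $\eta$ to each odd loop, and consider three operations.

1. *Reflection of the fourth axis.* Conjugation by the odd matrix $\tau\gamma_4$ turns $Q$ into minus the reflected operator. It preserves even loops and changes the sign of $\mathrm{str}$.
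2. *Hermitian conjugation.* It fixes $Q$ and reverses words.
3. *Transposition, followed by the charge conjugation matrix.* It reverses words and sends $(A,\Phi,\beta)$ to $(-A,\Phi^*,-\beta)$. For integer $n$ it multiplies $\hat\chi$ by $(-1)^n$, which the factor $\beta^{-n}$ in (15) compensates.

Reversal turns $(Q_0GV)^l$ into $(VQ_0G)^l$. This leaves the even trace unchanged and, by graded cyclicity, changes the sign of the odd one. The same is true of $(QG_QC)^l$.

Each operation is therefore a symmetry of the graphs when accompanied by $\eta\to-\eta$. By induction on $h$, the pole parts inherit these symmetries.

The product of the first and third operations is CP. The product of the first and second is the Euclidean form of hermiticity. Both leave $\eta$ unchanged, so they are symmetries of our amplitudes. The BMHV action of [8] has the same two symmetries, and hence so do the local differences constructed in Section 6.

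## Appendix C. Examples and low orders

*C.1 Two hatted matrices.* Let two hatted matrices divide a loop into arcs with parameters $\alpha_1$ and $\alpha_2$. Equation (13) gives

$$\omega_{\beta T}\big(e^{-\beta T\Sigma}\hat\gamma_ae^{\beta\alpha_1\Sigma}\hat\gamma_be^{\beta\alpha_2\Sigma}\big)=\frac{\hat g_{ab}\sinh\beta(\alpha_2-\alpha_1)+iJ_{ab}\cosh\beta(\alpha_2-\alpha_1)}{\sinh\beta T}. \tag{C.1}$$

This changes sign under $(a,\alpha_1)\leftrightarrow(b,\alpha_2)$, as graded cyclicity requires.

As $\beta\to0$, the coefficient of $\hat g_{ab}$ tends to $(\alpha_2-\alpha_1)/T$. It equals $+1$ when the matrices are adjacent and $-1$ when they are adjacent across $\gamma_5$. A fixed reading point allows only these two values, whereas (C.1) interpolates between them. This is how the obstruction mentioned in Section 1 is avoided.

The pole in $\beta$ is also needed. The square of the hatted Dirac operator is $\hat\Pi^2-\beta\Sigma$. In the presence of $E(T)$, its first term averages to $n\beta\coth\beta T$. Since $\omega_{\beta T}(\Sigma)=n\coth\beta T$, the second term cancels it. Dropping $\beta$ at the outset would have left $n/T$, an evanescent term of the kind that produces the BMHV breaking.

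*C.2 Two loops.* We show that odd loops give no overall pole through two loops. A 1PI graph of this order contains at most one fermion loop.

If the graph has no open line, its pole part is a local functional with one $\epsilon$ tensor. The only such term is the total derivative $\epsilon FF$.

If it has an open line, the odd loop is attached to the rest of the graph by exactly two boson lines. The pole part has at most one external boson, so the loop has at most three legs.

With two legs, the $\epsilon$ tensor cannot be saturated. With three legs, the pole is dimensionless and can be computed at $v=0$ and finite $L$. At least two of the legs must then be vectors. A single Yukawa vertex gives a vanishing doublet trace, and three vector vertices give a multiple of (3).

The counterterms through two loops are thus those of NDR. In particular, $C$ contains no $\epsilon$ tensor to this order. Through three loops, the local difference between $W$ and the plain sum $W_0[Q-Q_0+C]$ therefore has exactly one $\epsilon$ tensor, and it vanishes.
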